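\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak-strong uniqueness for double bubbles: a short proof]
{A short proof of weak-strong uniqueness for the mean curvature flow of double bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hensel and Laux that a double bubble moving smoothly by mean curvature admits a gradient-flow calibration, and is therefore unique and stable among BV solutions. The calibrating fields are given by one formula on the whole space, a convex combination which yields Herring's condition and the length bound at once. No moving frames, gauge rotations or wedge decompositions are needed. The proof works in every dimension, and the calibration is $C^1$ across the triple line.
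\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In multiphase mean curvature flow (MCF), a partition of space evolves by steepest descent of its interfacial area. The flow is a standard model for grain growth. It has no comparison principle, so it is not obvious that a weak solution must agree with a smooth one while the latter exists.

\medskip

Smooth flows of surfaces meeting along triple lines were constructed for short times by Freire~\cite{Freire}, by Depner, Garcke and Kohsaka~\cite{DGK}, and by Schulze and White~\cite{SW}. For global weak solutions we refer to \cite{KT,ST}, to the conditional convergence result~\cite{LO}, and to the recent work~\cite{LT}.

\medskip

Fischer, Hensel, Laux and Simon~\cite{FHLS} linked the two theories through gradient-flow calibrations, a dynamic version of the paired calibrations of Lawlor and Morgan~\cite{LM}. They proved that calibrated flows are stable among BV solutions, and they calibrated regular planar networks. Hensel and Laux~\cite{HL} then calibrated double bubbles in~$\R^3$. Their construction fills most of a seventy-page paper, and we know of no other one for a moving triple line. It equips each interface with a frame, corrects the frame by gauge rotations, and rotates the extended normal of each interface into those of the other two. The results are interpolated across a decomposition into six wedges and glued to two-phase calibrations by an adapted partition of unity.

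\medskip

In this paper we reprove the theorem of~\cite{HL} by a different construction. Number the interfaces by $k=1,2,3$, with surface tensions~$\sigma_k$ and signed distance functions~$s_k$. The main task is to extend the three normals to fields~$\zeta_k$ of length at most one which satisfy Herring's condition $\sum_k\sigma_k\zeta_k=0$ everywhere. We first find extensions~$\nu_k$ which satisfy this condition only up to a quadratic error at the triple line. We then put
\begin{equation}\label{eq:formula}
\zeta_k:=(1-q_k)\nu_k+q_kw,
\qquad
w:=-\frac{\sum_l\sigma_l(1-q_l)\nu_l}{\sum_l\sigma_lq_l},
\end{equation}
where $q_k\in[0,1]$ is a truncated squared distance to the $k$th interface. Herring's condition for the~$\zeta_k$ is an identity. Near the triple line, $w$ is close to a proper convex combination of three distinct unit vectors, and elsewhere the triangle inequality for the~$\sigma_k$ applies. Hence $|w|\le 1-c$, which gives the length bound. The two compatibility conditions needed along the triple line, one for the~$\nu_k$ and one for the velocity, are both read off from the scalar function $\sum_k\sigma_ks_k$.

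\medskip

Several ideas come from~\cite{FHLS,HL}: the notions of calibration and weight, the tangential correction of the normal that is linear in~$s_k$, the quadratic cutoffs, and the principle that first-order compatibility compensates for interpolation functions that are singular at the junction. Our rational interpolation functions are in the spirit of Shepard's inverse-distance weights~\cite{Shepard}. The stability argument in Section~\ref{sec:stability} is that of~\cite{FHLS}. In~\cite{HL} it is quoted; we include it so that no result of either paper is assumed. As in~\cite{HL}, quadruple junctions are not treated.

\section{Main results}

Throughout, $d\ge2$ and $T\in(0,\infty)$. The surface tensions $\sigma_{i,j}=\sigma_{j,i}>0$ satisfy $\sigma_{i,j}<\sigma_{i,k}+\sigma_{k,j}$ whenever $\{i,j,k\}=\{1,2,3\}$. For $d=3$, the following result contains \cite[Theorem~1]{HL}.

\begin{theorem}\label{thm:main}
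Let $\bar\Omega=(\bar\Omega_1,\bar\Omega_2,\bar\Omega_3)$ be a regular double bubble in~$\R^d$ evolving by MCF on~$[0,T]$, see Definition~\ref{def:bubble}. Then $\bar\Omega$ admits a gradient-flow calibration and a family of transported weights. Consequently, $\bar\Omega$ is unique and stable among BV solutions in the sense of Theorem~\ref{thm:stability}.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:calibration}, proved in Sections~\ref{sec:velocity}--\ref{sec:global}, with Proposition~\ref{prop:weights} and Theorem~\ref{thm:stability}, proved in Sections~\ref{sec:weights} and~\ref{sec:stability}.
\end{proof}

\subsection{Existence of gradient-flow calibrations}
Let $\bar I_{i,j}(t)$ be the interface between the phases $\bar\Omega_i(t)$ and $\bar\Omega_j(t)$, and let $\bar n_{i,j}$ be its unit normal pointing into~$\bar\Omega_j(t)$. Given a velocity field~$B$, we write
\[
D:=\partial_t+B\cdot\nabla,\qquad r_{i,j}(x,t):=\min\{\dist(x,\bar I_{i,j}(t)),1\}.
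\]

\begin{definition}[Gradient-flow calibration]\label{def:calibration}
Compactly supported vector fields $\xi_1,\xi_2,\xi_3\in C^1$ and $B\in C^0_tC^1_x$ on $\R^d\times[0,T]$ form a \emph{gradient-flow calibration} for~$\bar\Omega$ if there are $c\in(0,1)$ and $C>0$ such that, for all $i\ne j$, the field $\xi_{i,j}:=(\xi_i-\xi_j)/\sigma_{i,j}$ satisfies
\begin{subequations}\label{eq:cal}
\begin{align}
\xi_{i,j}&=\bar n_{i,j}\quad\text{on }\bar I_{i,j},\label{eq:calA}\\
|\xi_{i,j}|&\le1-c\,r_{i,j}^2,\label{eq:calB}\\
|D\xi_{i,j}+(\nabla B)^\Tr\xi_{i,j}|&\le C\,r_{i,j},\label{eq:calC}\\
\big|D|\xi_{i,j}|^2\big|&\le C\,r_{i,j}^2,\label{eq:calD}\\
|B\cdot\xi_{i,j}+\nabla\cdot\xi_{i,j}|&\le C\,r_{i,j}.\label{eq:calE}
\end{align}
\end{subequations}
\end{definition}

This is slightly stronger than the definition in~\cite{HL}, where the fields need not be differentiable on the triple line.

\begin{theorem}[Existence of a calibration]\label{thm:calibration}
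Every regular double bubble evolving by MCF on~$[0,T]$ admits a gradient-flow calibration.
\end{theorem}

The calibration controls the position of the interfaces. To control the phases themselves, one uses a second family of functions.

\begin{definition}[Transported weights]\label{def:weights}
Functions $\vartheta_i\colon\R^d\times[0,T]\to[-1,1]$ of class $W^{1,1}\cap W^{1,\infty}$ are \emph{transported weights} for $(\bar\Omega,B)$ if $\vartheta_i(\cdot,t)$ is negative in~$\bar\Omega_i(t)$, zero on its boundary and positive elsewhere, and if $|D\vartheta_i|\le C|\vartheta_i|$ almost everywhere.
\end{definition}

\begin{proposition}[Existence of weights]\label{prop:weights}
For the velocity~$B$ constructed in the proof of Theorem~\ref{thm:calibration}, there are transported weights with $D\vartheta_i=0$.
\end{proposition}

\subsection{Weak-strong uniqueness and stability}
Let $\Omega(t)=(\Omega_i(t))_i$ be a partition of~$\R^d$ with indicator functions~$\chi_i$. Set $I_{i,j}(t):=\partial^*\Omega_i(t)\cap\partial^*\Omega_j(t)$, and let $n_{i,j}$ be the normal pointing into~$\Omega_j(t)$. For a family $F=(F_{i,j})$ of functions, we abbreviate
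\[
\langle F\rangle(t):=\sum_{i\ne j}\sigma_{i,j}\int_{I_{i,j}(t)}F_{i,j}\dH .
\]
Inside the brackets, $n$, $\xi$, $r$ and $V$ stand for $n_{i,j}$, $\xi_{i,j}$, $r_{i,j}$ and $V_i$.

A \emph{BV solution} of multiphase MCF \cite[Definition~13]{FHLS} is a measurable family of partitions whose energy $\langle1\rangle$ is finite at $t=0$ and essentially bounded. It has normal velocities $V_i\in L^2(|\nabla\chi_i|\dd t)$ with $V_i=-V_j$ on~$I_{i,j}$. For almost every~$t$ and all smooth, compactly supported $\varphi$ and~$b$, it satisfies
\begin{subequations}
\begin{gather}
\Big[\int\chi_i\varphi\dd x\Big]_0^t=\int_0^t\Big(\int_{\partial^*\Omega_i}V_i\varphi\dH+\int\chi_i\partial_t\varphi\dd x\Big)\dd t',\label{eq:BV1}\\
\int_0^t\big\langle V\,n\cdot b+(\mathrm{Id}-n\otimes n):\nabla b\big\rangle\dd t'=0,\label{eq:BV2}\\
\langle1\rangle(t)+\int_0^t\langle V^2\rangle\dd t'\le\langle1\rangle(0).\label{eq:BV3}
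\end{gather}
\end{subequations}

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm:stability}
Let $\bar\Omega$ be as in Theorem~\ref{thm:main}, with the calibration and the weights from Theorem~\ref{thm:calibration} and Proposition~\ref{prop:weights}. There is a constant~$C$ such that, for every BV solution~$\Omega$, the errors
\[
E[\Omega|\xi]:=\langle1-n\cdot\xi\rangle,\qquad
E[\Omega|\bar\Omega]:=\sum_i\int_{\Omega_i\triangle\bar\Omega_i}|\vartheta_i|\dd x
\]
satisfy, for almost every $t\in[0,T]$,
\[
E[\Omega|\xi](t)\le e^{Ct}E[\Omega|\xi](0),\qquad
E[\Omega|\bar\Omega](t)\le e^{Ct}\big(E[\Omega|\xi](0)+E[\Omega|\bar\Omega](0)\big).
\]
If $\Omega(0)=\bar\Omega(0)$ up to null sets, then $\Omega(t)=\bar\Omega(t)$ up to null sets for almost every~$t$.
\end{theorem}

BV solutions with more than three phases are covered by Remark~\ref{rem:phases}.

\subsection{Regular double bubbles evolving by MCF}

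\begin{definition}\label{def:bubble}
Let $\bar\Omega_1,\bar\Omega_2,\bar\Omega_3$ be disjoint, relatively open subsets of $\R^d\times[0,T]$, and set $\bar I_{i,j}(t):=\partial\bar\Omega_i(t)\cap\partial\bar\Omega_j(t)$. They form a \emph{regular double bubble evolving by MCF} if the following holds for all $t\in[0,T]$.
\begin{itemize}[leftmargin=0.8cm]
\item[i)] The three interfaces $\bar I_{i,j}(t)$ are compact embedded $C^5$ hypersurfaces with a common nonempty boundary~$\Gamma(t)$, and any two of them meet only there. Their union is the complement of $\bigcup_i\bar\Omega_i(t)$.
\item[ii)] There are diffeomorphisms $\psi^t$ of~$\R^d$, with $\psi^0=\mathrm{id}$, which map the initial phases and interfaces to those at time~$t$. On each $\bar I_{i,j}(0)\times[0,T]$, the map $(y,t)\mapsto\psi^t(y)$ is of class $C^0_tC^5_x\cap C^1_tC^3_x$.
\item[iii)] Herring's condition $\sigma_{1,2}\bar n_{1,2}+\sigma_{2,3}\bar n_{2,3}+\sigma_{3,1}\bar n_{3,1}=0$ holds on~$\Gamma(t)$.
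\item[iv)] The field $v:=(\partial_t\psi^t)\circ(\psi^t)^{-1}$ satisfies $v\cdot\bar n_{i,j}=-\nabla^{\mathrm{tan}}\cdot\bar n_{i,j}$ on $\bar I_{i,j}(t)$.
\end{itemize}
\end{definition}

The strong solutions of~\cite{HL} have these properties. The topological assumptions and the higher-order compatibility conditions on the initial data stated there will not be used.

\subsection{Notation}
A function is of class $C^a_tC^m_x$ if its derivatives of order at most $a$ in~$t$ and at most $m$ in~$x$ are continuous and bounded. We put $X^m:=C^0_tC^m_x\cap C^1_tC^{m-2}_x$. Jacobians are $(\nabla B)_{ab}=\partial_bB_a$. We write $F\lesssim G$ if $F\le CG$ with $C$ depending only on $\bar\Omega$, $\sigma$ and~$T$, and $F\sim G$ if also $G\lesssim F$.

With indices modulo~$3$, let $I_k:=\bar I_{k,k+1}$, $\sigma_k:=\sigma_{k,k+1}$ and $r_k:=r_{k,k+1}$. We view $I_k$ and~$\Gamma$ as compact subsets of $\R^d\times[0,T]$ and set
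\[
\rho(x,t):=\min\{\dist(x,\Gamma(t)),1\},\qquad\text{so that } r_k\le\rho.
\]
To estimate a bounded quantity by a power of $r_k$ or~$\rho$, it suffices to do so near $I_k$ or~$\Gamma$, respectively.

\section{Construction of the velocity field}\label{sec:velocity}

\subsection{Signed distances near the triple line}

\begin{construction}[Signed distance functions]\label{con:distance}
Extend the parametrization $\psi^t$ of~$I_k(t)$ slightly beyond the boundary by higher-order reflection~\cite{Hestenes} in a collar of~$\Gamma(0)$. This operation is linear and independent of~$t$, so it preserves the class~$X^5$. Let $s_k$ be the signed distance to the extended hypersurface, oriented by~$\bar n_{k,k+1}$. The tubular neighborhood map and its inverse are of class~$X^4$. Since $\nabla s_k$ is the normal at the foot point, both $s_k$ and~$\nabla s_k$ belong to~$X^4$, that is, $s_k\in X^5$.

After multiplication by a cutoff, $s_k\in X^5$ is defined on $\R^d\times[0,T]$, has compact support, and is the signed distance in an open neighborhood~$U_k$ of~$I_k$. We put
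\[
n_k:=\nabla s_k,\qquad S:=\sigma_1s_1+\sigma_2s_2+\sigma_3s_3.
\]
Thus $|n_k|=1$ in~$U_k$, and $|s_k|\lesssim r_k$. \hfill$\diamondsuit$
\end{construction}

Differentiating $s_k(\psi^t(y),t)=0$ in time and using Definition~\ref{def:bubble}\,iv), we get
\begin{equation}\label{eq:mcf}
\partial_ts_k=-v\cdot n_k=\Delta s_k\quad\text{on }I_k.
\end{equation}

\begin{lemma}\label{lem:geometry}
The following statements hold.
\begin{itemize}[leftmargin=0.8cm]
\item[i)] Let $k\ne l$. On~$\Gamma$, the vectors $n_k,n_l$ form a basis of the normal plane of~$\Gamma(t)$. Moreover,
\begin{equation}\label{eq:transversal}
|s_k|+|s_l|\gtrsim\rho\quad\text{near }\Gamma,\qquad r_k+r_l\gtrsim\rho\quad\text{everywhere}.
\end{equation}
\item[ii)] Suppose that $\partial_ts_k+b\cdot n_k=0$ on~$\Gamma$ for $k=1,2$. Then $b-v$ is tangent to~$\Gamma(t)$. If $F\in C^1$ vanishes on~$\Gamma$, so does $(\partial_t+b\cdot\nabla)F$.
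\item[iii)] $S$, $\nabla S$ and $\Delta S$ vanish on~$\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If two normals were parallel, then by Herring's condition all three would be. This would give $\pm\sigma_1\pm\sigma_2\pm\sigma_3=0$, contrary to the strict triangle inequality. If $y\in\Gamma(t)$ is nearest to~$x$, then $x-y$ lies in the normal plane and $s_k(x,t)=n_k(y,t)\cdot(x-y)+O(|x-y|^2)$. This proves the first bound in~\eqref{eq:transversal}, and hence the second one near~$\Gamma$. Elsewhere the second bound follows by compactness from $I_k\cap I_l=\Gamma$.

ii) By~\eqref{eq:mcf}, $b-v$ is orthogonal to $n_1$ and~$n_2$, hence tangent to~$\Gamma(t)$. So $(b-v)\cdot\nabla F=0$ on~$\Gamma$. Differentiating $F(\psi^t(y),t)=0$ gives $(\partial_t+v\cdot\nabla)F=0$ there.

iii) Each $s_k$ vanishes on~$\Gamma$, and $\nabla S=0$ is Herring's condition. By~\eqref{eq:mcf}, $\Delta S=-v\cdot\nabla S=0$.
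\end{proof}

\subsection{The velocity and its flow}
We will use the commutation rule
\begin{equation}\label{eq:commute}
\partial_aDF=D\partial_aF+(\partial_aB\cdot\nabla)F
\end{equation}
for spatial derivatives~$\partial_a$.

\begin{proposition}\label{prop:velocity}
There is a compactly supported field $B\in C^0_tC^1_x$ such that
\begin{equation}\label{eq:velocity}
|Ds_k|\lesssim r_k^2,\qquad|\nabla Ds_k|\lesssim r_k\qquad(k=1,2,3).
\end{equation}
Its flow $\Phi_t$ maps $I_k(0)$ onto $I_k(t)$ and $\bar\Omega_i(0)$ onto $\bar\Omega_i(t)$.
\end{proposition}

\begin{proof}
\textit{Step 1: Transporting two interfaces.}
Let $U_0\subset U_1\cap U_2\cap U_3$ be a thin tubular neighborhood of~$\Gamma$. In~$U_0$, there is a unique linear combination $B^0$ of $n_1$ and~$n_2$ for which $D^0:=\partial_t+B^0\cdot\nabla$ satisfies $D^0s_1=D^0s_2=0$. Both $B^0$ and
\[
f:=D^0s_3=\sigma_3^{-1}D^0S
\]
are of class $C^0_tC^3_x$. By Lemma~\ref{lem:geometry}\,ii) and~iii), $D^0S$ and $D^0\nabla S$ vanish on~$\Gamma$. Rule~\eqref{eq:commute} for~$D^0$ then shows that $f$ and $\nabla f$ vanish on~$\Gamma$. Hence $|\nabla^jf|\lesssim\rho^{2-j}$ for $j=0,1,2$.

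\textit{Step 2: Transporting the third interface.}
In $U_0\setminus\Gamma$ define
\[
\mu:=\frac{s_1^2s_2^2}{s_1^2s_2^2+s_3^4},\qquad B^\Gamma:=B^0-\mu f\,n_3.
\]
By~\eqref{eq:transversal}, either $|s_3|\gtrsim\rho$ or both $|s_1|,|s_2|\gtrsim\rho$. So the denominator is comparable to~$\rho^4$. It follows that $|\nabla^j\mu|\lesssim\rho^{-j}$ and $|\nabla^j(\mu f)|\lesssim\rho^{2-j}$ for $j=0,1,2$. Therefore $B^\Gamma$ extends to a field in $C^0_tC^1_x(U_0)$ with bounded second derivatives off~$\Gamma$. With $D^\Gamma:=\partial_t+B^\Gamma\cdot\nabla$ we have
\[
D^\Gamma s_k=-\mu f\,n_3\cdot n_k\quad(k=1,2),\qquad D^\Gamma s_3=(1-\mu)f.
\]
The function $\mu$ contains the factor $s_1^2s_2^2$, and $1-\mu$ contains the factor~$s_3^4$. Thus, for each~$k$, the function $D^\Gamma s_k$ and its gradient vanish on $(I_k\setminus\Gamma)\cap U_0$, and by continuity on~$\Gamma$.

\textit{Step 3: Proof of~\eqref{eq:velocity}.}
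The open sets $U_0$ and $U_k\setminus\bigcup_{l\ne k}I_l$, $k=1,2,3$, cover $I_1\cup I_2\cup I_3$. Choose smooth functions $\eta_0,\dots,\eta_3$, compactly supported in these sets, whose sum is one near $I_1\cup I_2\cup I_3$. Put
\[
B:=\eta_0B^\Gamma-\sum_{k=1}^3\eta_k(\partial_ts_k)\,n_k.
\]
Near~$I_k$ we have $Ds_k=\eta_0D^\Gamma s_k$, so $Ds_k$ and $\nabla Ds_k$ vanish on~$I_k$. The field $\nabla^2B$ is bounded off~$\Gamma$, and $\Gamma(t)$ has codimension two. Hence $\nabla B$, and with it $\nabla Ds_k$, is Lipschitz in~$x$, uniformly in~$t$. Taylor's formula gives~\eqref{eq:velocity}.

\textit{Step 4: The flow.}
By \eqref{eq:mcf}, \eqref{eq:velocity} and Lemma~\ref{lem:geometry}\,ii), the field $B-v$ is tangent to $I_k(t)$ and to its boundary. Its pullback by~$\psi^t$ thus generates diffeomorphisms $\varphi_t$ of the compact manifold~$I_k(0)$. The curves $t\mapsto\psi^t(\varphi_t(y))$ solve $\dot x=B(x,t)$, so $\Phi_t(I_k(0))=I_k(t)$. All other trajectories avoid the interfaces, and therefore each stays in one of the disjoint open sets~$\bar\Omega_i$.
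\end{proof}

We fix this $B$ from now on. Note that $(x,t)\mapsto(\Phi_t(x),t)$ is a $C^1$ diffeomorphism of $\R^d\times[0,T]$ which is the identity outside a compact set.

\section{Extension of the normals at the triple line}\label{sec:normals}

We now tilt each $n_k$ away from its interface so that Herring's condition holds up to a quadratic error.

\begin{proposition}\label{prop:normals}
There are compactly supported fields $\nu_k\in X^3$ with $\nu_k=n_k$ on~$I_k$ and
\begin{align}
\big||\nu_k|^2-1\big|+\big|D|\nu_k|^2\big|&\lesssim r_k^2,\label{eq:nu1}\\
|D\nu_k+(\nabla B)^\Tr\nu_k|+|B\cdot\nu_k+\nabla\cdot\nu_k|&\lesssim r_k,\label{eq:nu2}
\end{align}
such that $Z:=\sum_k\sigma_k\nu_k$ satisfies
\begin{equation}\label{eq:defect}
|Z|+|DZ|+\rho|\nabla Z|\lesssim\rho^2.
\end{equation}
\end{proposition}

\begin{proof}
We take $\nu_k:=n_k+s_ka_k$, with compactly supported $a_k\in X^3$ such that
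\begin{equation}\label{eq:a}
a_k\cdot n_k=0\ \text{ everywhere},\qquad
G:=\nabla^2S+\sum_k\sigma_k\,a_k\otimes n_k=0\ \text{ on }\Gamma.
\end{equation}

\textit{Step 1: Choice of the $a_k$.}
Let $J:=n_2\otimes n_1-n_1\otimes n_2$ and $M_k:=(Jn_k)\otimes n_k$. Fix a point of~$\Gamma$ with normal plane~$N$. There $J$ acts on~$N$ as a nonzero multiple of a quarter turn. Consider the three-dimensional space of trace-free matrices which vanish on~$N^\perp$ and have range in~$N$.

The matrices $M_1,M_2,M_3$ lie in this space. They form a basis of it, because $J$ is invertible on~$N$ and the squares $n_k\otimes n_k$ of three pairwise independent vectors are linearly independent. The matrix $\nabla^2S$ also lies in this space. Indeed, it is symmetric, it vanishes on~$N^\perp$ because $\nabla S=0$ along~$\Gamma(t)$, and $\Delta S=0$. Hence $-\nabla^2S$ is a linear combination of the~$M_k$ on~$\Gamma$.

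Near~$\Gamma$ the $M_k$ remain independent, so the linear system
\[
\sum_l(M_k:M_l)\,\sigma_l\alpha_l=-M_k:\nabla^2S\qquad(k=1,2,3)
\]
defines functions $\alpha_l\in X^3$. On~$\Gamma$ they satisfy $\sum_l\sigma_l\alpha_lM_l=-\nabla^2S$. Multiply them by a cutoff equal to one near~$\Gamma$, and put $a_k:=\alpha_kJn_k$. Since $J$ is skew, \eqref{eq:a} holds.

\textit{Step 2: Proof of \eqref{eq:nu1} and \eqref{eq:nu2}.}
In~$U_k$ we have $|\nu_k|^2=1+s_k^2|a_k|^2$, so \eqref{eq:nu1} follows from~\eqref{eq:velocity}. By \eqref{eq:commute} and $a_k\cdot n_k=0$,
\begin{align*}
D\nu_k+(\nabla B)^\Tr\nu_k&=\nabla Ds_k+(Ds_k)a_k+s_k\big(Da_k+(\nabla B)^\Tr a_k\big),\\
B\cdot\nu_k+\nabla\cdot\nu_k&=Ds_k+(\Delta s_k-\partial_ts_k)+s_k(B\cdot a_k+\nabla\cdot a_k).
\end{align*}
Every term on the right is $O(r_k)$ by \eqref{eq:mcf} and~\eqref{eq:velocity}.

\textit{Step 3: Proof of \eqref{eq:defect}.}
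We have $Z=\nabla S+\sum_k\sigma_ks_ka_k$, and so
\[
\nabla Z=G+\sum_k\sigma_ks_k\nabla a_k.
\]
Both $Z$ and $G$ belong to~$X^3$ and vanish on~$\Gamma$. By Lemma~\ref{lem:geometry}\,ii), $DZ$ and $DG$ vanish on~$\Gamma$ too. As $G$ and $DG$ are Lipschitz in~$x$, we get $|G|+|DG|\lesssim\rho$. Moreover, $|s_k|+|Ds_k|\lesssim\rho$, while $\nabla a_k$ and $D\nabla a_k$ are bounded. Thus $|\nabla Z|+|D\nabla Z|\lesssim\rho$, and \eqref{eq:commute} gives $|\nabla DZ|\lesssim\rho$. Integrating from the nearest point of~$\Gamma(t)$ yields $|Z|+|DZ|\lesssim\rho^2$.
\end{proof}

\section{The gradient-flow calibration}\label{sec:global}

\subsection{Construction of the calibrating fields}
Every closed set $A\subset\R^d$ has a regularized distance: a function comparable to $\dist(\cdot,A)$, which is smooth outside~$A$ and has bounded gradient there \cite[Chapter~VI, Theorem~2]{Stein}. Its square is of class $C^1(\R^d)$. Let $\delta_k$ be such a function for $A=I_k(0)$.

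\begin{construction}[Cutoffs and calibrating fields]\label{con:zeta}
Let $h(u):=1-\max\{1-u,0\}^2$. For $\eps\in(0,1]$, define $q_k\in C^1(\R^d\times[0,T];[0,1])$ by
\[
q_k(\Phi_t(x),t):=h\big(\delta_k^2(x)/\eps^2\big).
\]
The maps $\Phi_t$ are uniformly bi-Lipschitz and carry $I_k(0)$ onto~$I_k(t)$. Hence, with constants independent of~$\eps$,
\begin{equation}\label{eq:q}
\begin{gathered}
Dq_k=0,\qquad q_k\sim\min\{r_k^2/\eps^2,1\},\qquad|\nabla q_k|\lesssim r_k/\eps^2,\\
\dist(x,I_k(t))\lesssim\eps\quad\text{wherever }q_k(x,t)<1.
\end{gathered}
\end{equation}
The sum $Q:=\sum_l\sigma_lq_l$ is positive off~$\Gamma$. There we define $w$ and $\zeta_k$ by~\eqref{eq:formula}, that is,
\begin{equation}\label{eq:zeta}
w=\frac1Q\Big(\sum_l\sigma_lq_l\nu_l-Z\Big),\qquad\zeta_k=(1-q_k)\nu_k+q_kw.
\end{equation}
On~$\Gamma$ we put $\zeta_k:=n_k$. \hfill$\diamondsuit$
\end{construction}

By construction, $\sum_k\sigma_k\zeta_k=0$ everywhere and $\zeta_k=n_k$ on~$I_k$. The~$\zeta_k$ vanish where $q_1=q_2=q_3=1$, so they have compact support.

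\begin{lemma}\label{lem:length}
If $\eps$ is small enough, then $|\zeta_k|\le1-cq_k$ for some $c>0$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of~$\eps$. Where $q_k<1$, \eqref{eq:q} gives $r_k^2\lesssim\eps^2q_k$. By~\eqref{eq:nu1} we therefore have, everywhere,
\begin{equation}\label{eq:short}
(1-q_k)|\nu_k|\le1-q_k+C\eps^2q_k.
\end{equation}
We claim that $|w|\le1-c_0+C\eps$ off~$\Gamma$, for some $c_0>0$. Together with \eqref{eq:zeta} and~\eqref{eq:short}, this gives $|\zeta_k|\le1-(c_0-C\eps)q_k$ and proves the lemma.

\textit{Case 1: At least two cutoffs equal one.}
Say $q_2=q_3=1$. Then \eqref{eq:formula} and~\eqref{eq:short} give
\[
|w|\le\frac{\sigma_1}{\sigma_2+\sigma_3}(1+C\eps^2),
\]
and the claim follows from the strict triangle inequality.

\textit{Case 2: At least two cutoffs are less than one.}
By \eqref{eq:q} and~\eqref{eq:transversal}, we have $\rho\lesssim\eps$. Hence $q_k\sim r_k^2/\eps^2$ for all~$k$, and $q_k+q_l\sim Q\sim\rho^2/\eps^2$ for all $k\ne l$. So the numbers $\lambda_k:=\sigma_kq_k/Q$ sum to one, and the two largest are bounded below by a positive constant. By~\eqref{eq:defect}, $|Z|/Q\lesssim\eps^2$. Let $\bar n_k$ be the value of~$n_k$ at the nearest point of~$\Gamma(t)$. Then
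\[
w=\sum_k\lambda_k\bar n_k+O(\eps),\qquad
\Big|\sum_k\lambda_k\bar n_k\Big|^2=1-\sum_{k<l}\lambda_k\lambda_l|\bar n_k-\bar n_l|^2.
\]
Since $|\bar n_k-\bar n_l|\gtrsim1$ by Lemma~\ref{lem:geometry}\,i) and compactness, the claim follows.
\end{proof}

\subsection{Existence of a calibration: Proof of Theorem~\ref{thm:calibration}}
Fix $\eps$ as in Lemma~\ref{lem:length}, and allow constants to depend on it. Then $q_k\sim r_k^2$ and $Q\sim\rho^2$. Set
\[
\xi_1:=\sigma_1\zeta_1,\qquad\xi_2:=0,\qquad\xi_3:=-\sigma_2\zeta_2.
\]
Since $\sum_k\sigma_k\zeta_k=0$, we have $\xi_{k,k+1}=\zeta_k$ for $k=1,2,3$. The conditions~\eqref{eq:cal} are unchanged when $i$ and $j$ are exchanged, so it suffices to check them for the~$\zeta_k$. We already know \eqref{eq:calA}, and \eqref{eq:calB} follows from Lemma~\ref{lem:length}.

By \eqref{eq:defect} and~\eqref{eq:q}, the numerator and the denominator of~$w$ in~\eqref{eq:zeta} both satisfy $|F|+|DF|+\rho|\nabla F|\lesssim\rho^2$. The quotient rule gives
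\[
|w|+|Dw|+\rho|\nabla w|\lesssim1\quad\text{off }\Gamma.
\]
Since $r_k\le\rho$, the remainder $R_k:=\zeta_k-\nu_k=q_k(w-\nu_k)$ obeys
\begin{equation}\label{eq:remainder}
|R_k|+|DR_k|\lesssim r_k^2,\qquad|\nabla R_k|\lesssim r_k\quad\text{off }\Gamma.
\end{equation}
In particular, $|R_k|\lesssim\rho^2$ and $|\partial_tR_k|+|\nabla R_k|\lesssim\rho$. As $\rho$ is Lipschitz in $(x,t)$, the field $R_k$ is $C^1$ across~$\Gamma$, with zero derivative there. Hence $\zeta_k\in C^1$.

The expressions in \eqref{eq:calC} and~\eqref{eq:calE} are linear in $\zeta_k=\nu_k+R_k$, so these two bounds follow from \eqref{eq:nu2} and~\eqref{eq:remainder}. Finally, \eqref{eq:calD} follows from \eqref{eq:nu1}, \eqref{eq:remainder} and $|\zeta_k|^2=|\nu_k|^2+R_k\cdot(2\nu_k+R_k)$. \qed

\section{Transported weights: Proof of Proposition~\ref{prop:weights}}\label{sec:weights}

Let $\bar\chi_i$ be the indicator function of~$\bar\Omega_i$. Define
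\[
\vartheta_i(\Phi_t(x),t):=\big(1-2\bar\chi_i(x,0)\big)\,e^{-|x|}\min\{\dist(x,\partial\bar\Omega_i(0)),1\}.
\]
The right-hand side belongs to $(W^{1,1}\cap W^{1,\infty})(\R^d;[-1,1])$. The flow is a $C^1$ change of variables which is the identity outside a compact set, so $\vartheta_i$ has the required regularity. It has the required signs because $\Phi_t(\bar\Omega_i(0))=\bar\Omega_i(t)$. It is constant along trajectories, so $D\vartheta_i=0$ almost everywhere. \qed

\section{Stability of evolutions: Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

We reproduce the relative energy argument of~\cite{FHLS}. Inside the brackets, put $e:=n-\xi$ and $u:=V-n\cdot B$. By~\eqref{eq:calB},
\begin{equation}\label{eq:coercive}
|e|^2\le2(1-n\cdot\xi),\qquad c\,r^2\le1-n\cdot\xi.
\end{equation}

\textit{Step 1: Two identities.}
For smooth, compactly supported fields~$g_i$ and $g_{i,j}:=(g_i-g_j)/\sigma_{i,j}$, the divergence theorem gives
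\begin{equation}\label{eq:gauss}
\langle n\cdot g\rangle=2\sum_i\int\chi_i\,\nabla\cdot g_i\dd x.
\end{equation}
Suppose for the moment that $\xi_i$ and~$B$ are smooth. Testing \eqref{eq:BV1} with $\nabla\cdot\xi_i$, and using \eqref{eq:gauss} for $\xi_i$ and~$\partial_t\xi_i$, we obtain
\begin{equation}\label{eq:id1}
\big[\langle n\cdot\xi\rangle\big]_0^t=\int_0^t\langle V\,\nabla\cdot\xi+n\cdot\partial_t\xi\rangle\dd t'.
\end{equation}
Applying \eqref{eq:gauss} to the divergence-free fields $\nabla\cdot(B\otimes\xi_i-\xi_i\otimes B)$, we obtain
\begin{equation}\label{eq:id2}
\big\langle n\cdot\big((\xi\cdot\nabla)B+(\nabla\cdot\xi)B-(B\cdot\nabla)\xi-(\nabla\cdot B)\xi\big)\big\rangle=0.
\end{equation}
Both identities involve first derivatives only, so they hold for our fields by approximation. For the same reason, \eqref{eq:BV2} holds with $b=B$.

\textit{Step 2: The interface error.}
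Subtract \eqref{eq:id1} from~\eqref{eq:BV3}. Then add \eqref{eq:BV2} with $b=B$ and the time integral of~\eqref{eq:id2}. This gives $[E[\Omega|\xi]]_0^t\le\int_0^t\langle A\rangle\dd t'$, where
\begin{align*}
A&=-(V+\nabla\cdot\xi)\,u+(1-n\cdot\xi)\,\nabla\cdot B-n\cdot(\nabla B)e-n\cdot D\xi\\
&=-u^2-u\,(B\cdot\xi+\nabla\cdot\xi+B\cdot e)+(1-n\cdot\xi)\,\nabla\cdot B\\
&\qquad-e\cdot(\nabla B)e-e\cdot\big(D\xi+(\nabla B)^\Tr\xi\big)-\tfrac12D|\xi|^2.
\end{align*}
By \eqref{eq:calC}--\eqref{eq:calE}, \eqref{eq:coercive} and Young's inequality, $A\le-\frac12u^2+C(1-n\cdot\xi)$. Hence
\begin{equation}\label{eq:interface}
\big[E[\Omega|\xi]\big]_0^t+\frac12\int_0^t\langle u^2\rangle\dd t'\le C\int_0^tE[\Omega|\xi]\dd t'.
\end{equation}
Gronwall's lemma yields the first stability estimate.

\textit{Step 3: The bulk error.}
The signs of the weights give $\bar\chi_i\vartheta_i=\min\{\vartheta_i,0\}$ and $E[\Omega|\bar\Omega]=\sum_i\int(\chi_i-\bar\chi_i)\vartheta_i\dd x$. By approximation, we may test \eqref{eq:BV1} with~$\vartheta_i$. We also use $\partial_t(\bar\chi_i\vartheta_i)=\bar\chi_i\partial_t\vartheta_i$ and $\partial_t\vartheta_i=\vartheta_i\nabla\cdot B-\nabla\cdot(\vartheta_iB)$, and integrate by parts. Since $\vartheta_i=0$ on $\partial\bar\Omega_i(t)$, the result is
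\[
\big[E[\Omega|\bar\Omega]\big]_0^t=\int_0^t\Big(\sum_{i\ne j}\int_{I_{i,j}}u\,\vartheta_i\dH+\sum_i\int(\chi_i-\bar\chi_i)\,\vartheta_i\,\nabla\cdot B\dd x\Big)\dd t'.
\]
The weight $\vartheta_i$ is bounded, Lipschitz and zero on~$\bar I_{i,j}$, so $|\vartheta_i|\lesssim r_{i,j}$. By Young's inequality and~\eqref{eq:coercive}, the time integrand is at most
\[
\tfrac12\langle u^2\rangle+C\big(E[\Omega|\xi]+E[\Omega|\bar\Omega]\big).
\]
Adding \eqref{eq:interface} and applying Gronwall's lemma to the sum of the two errors yields the second stability estimate.

If the initial data agree, both errors vanish at $t=0$, by~\eqref{eq:calA}. Then $E[\Omega|\bar\Omega](t)=0$ for almost every~$t$. Since $\vartheta_i(\cdot,t)\ne0$ almost everywhere, the phases agree up to null sets. \qed

\begin{remark}[Additional phases]\label{rem:phases}
As observed in~\cite{HL}, the BV solution may have $P>3$ phases, provided $\sigma_{i,j}=|p_i-p_j|$ for affinely independent points $p_1,\dots,p_P$. Here is a direct argument. Put $\bar\Omega_i:=\emptyset$ and $\vartheta_i(\Phi_t(x),t):=e^{-|x|}$ for $i>3$. Call a pair $i\ne j$ \emph{new} if $\max\{i,j\}>3$. For new pairs $r_{i,j}=1$, so we only need compactly supported $\xi_4,\dots,\xi_P\in C^1$ with
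\begin{equation}\label{eq:new}
|\xi_i-\xi_j|\le(1-\kappa)\sigma_{i,j}\quad\text{for all new pairs and some }\kappa>0.
\end{equation}

The Gram matrix of the vectors $p_i-p_1$, $i\ge2$, is positive definite and depends continuously on the distances. So for small~$\kappa$ there are points~$p_i'$ whose distances are $(1-2\kappa)\sigma_{i,j}$ for new pairs and $\sigma_{i,j}$ otherwise. At each $(x,t)$, the map $p_i'\mapsto\xi_i(x,t)$, $i\le3$, is $1$-Lipschitz by~\eqref{eq:calB}. By Kirszbraun's theorem~\cite{Kirszbraun}, it has a $1$-Lipschitz extension to all the~$p_i'$. This provides constant vectors $\xi_4,\dots,\xi_P$ which satisfy \eqref{eq:new} near $(x,t)$. Outside the supports of $\xi_1,\xi_2,\xi_3$, zero vectors will do. As \eqref{eq:new} is a convex condition, a partition of unity gives the required fields. Steps 1--3 above then apply without change.
\end{remark}

\end{document}
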